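\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}
\allowdisplaybreaks

\def\bR{\mathbb{R}}
\def\cM{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\pO}{{\partial\Omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Navier-Stokes equations with wall friction]{Regularity up to the boundary for the supercritical stationary Navier-Stokes equations with wall friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary incompressible Navier-Stokes equations with Navier's boundary condition have a solution which is regular up to the boundary, in any smooth bounded domain of dimension five or six and for any bounded force. The same holds in dimensions seven and eight when the friction dominates the curvature. In dimensions five and six we also obtain globally H\"older continuous solutions under Tresca's law, where the fluid adheres to the wall until the shear stress reaches an arbitrarily large threshold. These results come from an a priori estimate which allows the wall to produce vorticity, and which has a version in every dimension. No smallness or symmetry is assumed.
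\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\bR^n$, $n\ge5$, be a bounded domain with smooth boundary and outer unit normal $\nu$. This paper is concerned with large solutions of the stationary Navier-Stokes equations
\begin{align}\label{NS}
\begin{cases}
u\cdot\nabla u-\Delta u+\nabla p=f\\
\nabla\cdot u=0
\end{cases}
\quad\text{in }\Omega,
\end{align}
with velocity $u$, pressure $p$ and a given force $f$. The wall is impermeable and exerts friction on the fluid. The main example is Navier's condition
\begin{align}\label{Navier}
u\cdot\nu=0,\qquad [2D(u)\nu]_\tg+\alpha u=0\quad\text{on }\pO.
\end{align}
Here $D(u)$ is the symmetric part of $\nabla u$, $\xi_\tg=\xi-(\xi\cdot\nu)\nu$, and $\alpha\ge0$ is the friction coefficient. We ask whether every force, however large, drives a flow which is regular in all of $\overline\Omega$.

For $n\le4$ the energy estimate is strong enough for regularity; the case $n=4$ is due to Gerhardt \cite{Ge}. For $n\ge5$ it is supercritical, and for $n=5$ it scales like the energy of the three dimensional evolution problem. One line of research therefore follows Caffarelli, Kohn, and Nirenberg \cite{CKN}. Struwe \cite{St1} proved that the interior singular set of a five dimensional suitable weak solution has zero length, and Kang \cite{K} treated the no-slip boundary. The case $n=6$ was studied in \cite{DS,DG}. Cui \cite{Cui} showed that for $n=5$ smallness of $u$ in $L^q$, $q>5/2$, and of the force at a single scale gives regularity, both in the interior and at the boundary. For removable singularities under large scale invariant bounds, see \cite{BGLWX,CWWYY}. All these results assume a bound which the data do not provide.

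A second line of research constructs regular solutions for large data from the maximum principle for the head pressure $\theta=p+|u|^2/2$. This was done by Struwe \cite{St2} in $\bR^5$, by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR3,FR4} on the torus for $n\le15$, and by Li and Yang \cite{LY} in $\bR^n$ for $n\le 15$. Recently Wang and Yang \cite{WY} removed the restriction on $n$ in both settings. In bounded domains, Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR1,FR2,FR5} found solutions of the Dirichlet problem for $n=5,6$ which are regular in the interior, and Farwig and Sohr \cite{FS} treated small data. To our knowledge, regularity up to a wall with friction has not been obtained for large data in any dimension $n\ge5$.

The obstacle is that such a wall produces head pressure. Let $\omega_{ij}=\partial_iu_j-\partial_ju_i$, and call the tangential field $\gamma(u)_j=\nu_i\omega_{ij}$ the \emph{wall vorticity}. If $u\cdot\nu=0$ and $S\xi=(\xi\cdot\nabla)\nu$ is the shape operator, then
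\begin{align}\label{gamma}
\gamma(u)=(\partial_\nu u)_\tg+Su=[2D(u)\nu]_\tg+2Su,
\end{align}
and the head pressure satisfies
\begin{align*}
\partial_\nu\theta=f\cdot\nu+\gamma(u)\cdot u-\dv_{\pO}\gamma(u)\quad\text{on }\pO.
\end{align*}
Under \eqref{Navier}, the second term is quadratic in $u$, and the third contains $\nabla u$ and has no sign. Even a scale invariant bound on $u$ only shows that $|u|^2dS$ has mass $O(r^{n-3})$ in balls of radius $r$. This is too singular for an upper bound on $\theta$.

Our proof does not pass through such a bound. We let $M$ be the supremum of the scale invariant quantities over all balls, and show that $M\le NM^{1-\beta}\log M$ for some $\beta>0$. The idea of closing a sublinear inequality for the Newtonian potential of $\theta_+$ is taken from \cite{WY}, where it rests on an $L^\infty$ estimate of $\theta_+$. We first subtract from $\theta$ the part of the pressure generated by the wall vorticity and the force, in the spirit of the Stokes pressure of \cite{LLP}. The remaining function $\Theta$ obeys the weighted identity of \cite{FR1,St2} up to a curved boundary, by a reflection like the one in \cite{GJ}. The main step is the estimate of $\Theta_+$ in Lemmas \ref{lem growth} and \ref{lem linear}. Each combines a global bound, which is sublinear in $M$, with a decay estimate whose constant is a power of $M$ and whose exponent is independent of $M$. Once $M$ is bounded, a pigeonhole argument and the local energy inequality, with a test function like the one in \cite{Cui}, give smallness at all small scales.

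We now state the results. Regular solutions and admissible wall laws are defined in Section 2, and $\kappa_{\max}(x)$ denotes the largest eigenvalue of $S$ at $x\in\pO$.

\begin{theorem}\label{Thm1}
Let $0\le\alpha\in C^\infty(\pO)$. If $\alpha\equiv0$, assume that no nonzero rigid motion is tangent to $\pO$. Suppose that
\begin{align*}
n\in\{5,6\},\qquad\text{or}\qquad n\in\{7,8\}\ \text{ and }\ \alpha\ge2\kappa_{\max}\ \text{on }\pO.
\end{align*}
Then for every $f\in L^\infty(\Omega)$ the problem \eqref{NS}--\eqref{Navier} has a regular solution. Every regular solution satisfies
\begin{align*}
\|u\|_{W^{2,q}(\Omega)}+\|\nabla p\|_{L^q(\Omega)}\le N(n,q,\Omega,\alpha,\|f\|_{L^\infty}),\quad q<\infty,
\end{align*}
and belongs to $C^\infty(\overline\Omega)$ if $f$ does.
\end{theorem}

The next theorem allows nonlinear friction, adherence below a threshold, and any dimension. Throughout the paper,
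\begin{align*}
m=\min\Big\{1,\frac4{n-2}\Big\}.
\end{align*}

\begin{theorem}\label{Thm2}
Let $n\ge5$, $f\in L^\infty(\Omega)$, and let $b$ be an admissible wall law with $|b(x,\xi)|\le K(1+|\xi|)^m$ for some $K$.
\begin{enumerate}
\item[(i)] The equations \eqref{NS} have a regular solution with $u\cdot\nu=0$ and $\gamma(u)+b(x,u)=0$ on $\pO$.
\item[(ii)] For every $\tau_0>0$ they have a weak solution with $(u,p)\in W^{1,q}(\Omega)\times L^q(\Omega)$ for all $q<\infty$ and
\begin{align}\label{Tresca}
u\cdot\nu=0,\quad\gamma(u)+b(x,u)+\tau=0,\quad|\tau|\le\tau_0,\quad\tau\cdot u=\tau_0|u|\quad\text{on }\pO,
\end{align}
where $\tau$ is a tangential field. In particular, $u$ is H\"older continuous in $\overline\Omega$, and $u=0$ almost everywhere on $\{|\tau|<\tau_0\}$.
\end{enumerate}
\end{theorem}

For $n=5,6$ and $\alpha$ as in Theorem \ref{Thm1}, one may take $b=(\alpha-2S)\xi_\tg$. By \eqref{gamma}, condition \eqref{Tresca} is then Tresca's law, introduced for fluids by Fujita \cite{Fu}, with an additional linear friction. Both theorems follow from the next estimate. The parameter $\lambda$ is needed only for a homotopy.

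\begin{theorem}\label{Thm3}
Let $n\ge5$ and $0\le\lambda\le1$. Let $(u,p)$ be a regular solution of
\begin{align}\label{NSl}
\lambda u+u\cdot\nabla u-\Delta u+\nabla p=f,\quad\nabla\cdot u=0\ \text{ in }\Omega,\qquad u\cdot\nu=0\ \text{ on }\pO,
\end{align}
with $\int_\Omega p=0$ and $\|u\|_{H^1}+\|f\|_{L^\infty}\le K$. Assume one of the following.
\begin{enumerate}
\item[(H1)] $|\gamma(u)|\le K(1+|u|)^m$ on $\pO$.
\item[(H2)] $n\in\{7,8\}$, and $\gamma(u)=-Bu$, $Bu\cdot u\ge0$ on $\pO$ for a matrix field $B$ with $\|B\|_{C^1(\overline\Omega)}\le K$.
\end{enumerate}
Then $\|u\|_{W^{1,q}(\Omega)}+\|p\|_{L^q(\Omega)}\le N(n,q,\Omega,K)$ for every $q<\infty$.
\end{theorem}

We do not solve the no-slip problem, since our bounds are not uniform as $\alpha\to\infty$ or $\tau_0\to\infty$. Theorem \ref{Thm3} does apply to regular no-slip solutions, for which $\gamma(u)=\partial_\nu u$. It shows that, in every dimension, a family of them with bounded forces cannot blow up anywhere in $\overline\Omega$ unless the wall shear stress does. We also make no claim that every suitable weak solution is regular, and we do not know whether the restrictions on $n$ in Theorem \ref{Thm1} are necessary.

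Section 2 contains notation, linear results and the basic identities. We bound the scale invariant quantities in Section 3, prove Theorem \ref{Thm3} in Section 4, and deduce Theorems \ref{Thm1} and \ref{Thm2} in Section 5. Constants denoted by $N$ depend only on $n$, $\Omega$, $K$ and the exponents involved, and never on $M$.

\section{Preliminaries}
Integrals and norms without a specified domain are taken over $\Omega$, and $\|\cdot\|_q$ is the $L^q$ norm. We extend $\nu$, $S$ and $\alpha$ smoothly to $\overline\Omega$, and write
\begin{align*}
\Omega(x,r)=\Omega\cap B(x,r),\quad\Sigma(x,r)=\pO\cap B(x,r),\quad d(x)=\operatorname{dist}(x,\pO).
\end{align*}
We put $2^*=2n/(n-2)$ and $|\omega|^2=\sum_{i,j}\omega_{ij}^2$, and denote the Hardy-Littlewood maximal operator by $\cM$.

\begin{definition}
A solution is \emph{regular} if $(u,p)\in W^{2,q}(\Omega)\times W^{1,q}(\Omega)$ for all $q<\infty$. A map $b\in C^\infty(\overline\Omega\times\bR^n;\bR^n)$ is an \emph{admissible wall law} if $b\cdot\nu=0$ for $x\in\pO$, the function $|\nabla_\xi b|+(1+|\xi|)^{-1}|\nabla_xb|$ is bounded, and for some $K_0>0$
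\begin{align}\label{coer}
Q(v):=\frac12\int|\omega(v)|^2+\int_\pO b(x,v)\cdot v\ge K_0^{-1}\|v\|_{H^1}^{1+m}-K_0
\end{align}
for all divergence free $v\in H^1(\Omega)$ tangent to $\pO$.
\end{definition}

For such $v$, integration by parts gives
\begin{align}\label{Gaffney}
\frac12\int|\omega(v)|^2=\int|\nabla v|^2+\int_\pO Sv\cdot v=2\int|D(v)|^2+2\int_\pO Sv\cdot v.
\end{align}
Hence Navier's law $b=(\alpha-2S)\xi_\tg$ has $Q(v)=2\int|D(v)|^2+\int_\pO\alpha|v|^2$. By Korn's inequality it is admissible when $\alpha$ is as in Theorem \ref{Thm1}. The first identity also gives $\|v\|_{H^1}\le N\|\omega(v)\|_2+N\|v\|_{L^1(\pO)}$. Thus the power law $b=(1+|\xi_\tg|^2)^{(m-1)/2}\xi_\tg$ is allowed in Theorem \ref{Thm2} for every $n$ and $\Omega$. A weak solution of \eqref{NS}, \eqref{Tresca} is understood to satisfy
\begin{align}\label{weak}
\int\Big(\frac12\omega(u):\omega(X)+(u\cdot\nabla u-f)\cdot X-p\dv X\Big)+\int_\pO(b(x,u)+\tau)\cdot X=0
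\end{align}
for all smooth $X$ tangent to $\pO$.

We shall use the following known results.

\begin{lemma}\label{lem known}
Let $1<q<\infty$ and $q'=q/(q-1)$.
\begin{enumerate}
\item[(a)] For $\chi\in L^q$, the problem $-\Delta\varphi=\chi-|\Omega|^{-1}\int\chi$, $\partial_\nu\varphi=0$ has a solution $\varphi(y)=\int\mathcal N(x,y)\chi(x)\,dx$ with $\|\varphi\|_{W^{2,q}}\le N\|\chi\|_q$. Moreover $|\nabla_y^k\mathcal N(x,y)|\le N|x-y|^{2-n-k}$ for $k=1,2$.
\item[(b)] Let $q\ge2$. If $w\in H^1$ and $|\int\nabla w\cdot\nabla\varphi|\le L\|\varphi\|_{W^{1,q'}}$ for all $\varphi\in H^1$, then $\|\nabla w\|_q\le NL$. The same is true with $H_0^1$ in both places.
\item[(c)] Let $1<q\le n/2$ and $W\ge0$. If $\big(r^{-n}\int_{\Omega(x,r)}W^q\big)^{1/q}\le Lr^{-2}$ for all $x\in\overline\Omega$ and $r>0$, then $\int Ww^2\le NL\|w\|_{H^1}^2$.
\item[(d)] Let $q\ge2$, $F\in L^q$, and let $F_1\in W^{1,q}$ be tangent to $\pO$. The problem
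\begin{align*}
v-\Delta v+\nabla p=F,\quad\nabla\cdot v=0\ \text{ in }\Omega,\qquad v\cdot\nu=0,\quad\gamma(v)=F_1\ \text{ on }\pO
\end{align*}
has a unique solution $(v,\nabla p)$, and $\|v\|_{W^{2,q}}+\|\nabla p\|_q\le N\|F\|_q+N\|F_1\|_{W^{1,q}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) see \cite{ADN,Kr}, and for (b) see \cite{Si,SiSo}. Part (c) is the Fefferman-Phong inequality \cite{Fe,CF}, applied to an extension of $w$. With $[2D(v)\nu]_\tg$ in place of $\gamma(v)$, part (d) is proved in \cite{ShSh}. By \eqref{gamma}, our problem is a compact perturbation of that one. It has trivial kernel, because zero data give $\int(|v|^2+|\omega(v)|^2/2)=0$.
\end{proof}

From here to the end of Section 4, $(u,p)$ is as in Theorem \ref{Thm3} and $\gamma=\gamma(u)$. We set
\begin{align*}
V=1+|u|,\qquad G=V+|\nabla u|,\qquad g=\cM G,
\end{align*}
where $V$ and $G$ are extended by zero. Both (H1) and (H2) imply $|\gamma|\le NV$. Let $\pi\in H^1$ be the function of mean zero with $\int\nabla\pi\cdot\nabla\varphi=-\int(u\cdot\nabla u)\cdot\nabla\varphi$ for all $\varphi\in H^1$, and put
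\begin{align*}
h=p-\pi,\qquad\Theta=\pi+|u|^2/2=\theta-h.
\end{align*}
These functions lie in $W^{1,q}$ for all $q<\infty$.

\begin{lemma}\label{lem id}
If $\varphi\in W^{2,q}$ for some $q>1$ and $\partial_\nu\varphi=0$, then
\begin{align}\label{pi}
\int\big(\pi\Delta\varphi+u\otimes u:\nabla^2\varphi\big)=0.
\end{align}
Moreover,
\begin{align}\label{h}
\|\pi\|_q\le N\|u\|_{2q}^2,\qquad|h(x)|\le N+N\int_\pO\frac{|\gamma(y)|}{|x-y|^{n-1}}\,dS_y.
\end{align}
For $0\le\varphi\in H^1$ we have
\begin{align}\label{head}
\int\big(\nabla\Theta\cdot\nabla\varphi+\varphi\,u\cdot\nabla\Theta\big)\le\int\big(\varphi f\cdot u+h\,u\cdot\nabla\varphi\big)+\int_\pO\varphi\,\gamma\cdot u.
\end{align}
For $0\le\psi\in C^2(\overline\Omega)$ with $\partial_\nu\psi=0$ we have
\begin{align}\label{energy}
\int\Big(|\nabla u|^2\psi-\frac{|u|^2}2\Delta\psi\Big)\le\int(\Theta+h)u\cdot\nabla\psi+N\int V\psi+N\int_\pO V^2\psi.
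\end{align}
\end{lemma}
\begin{proof}
Integrating by parts in the definition of $\pi$ gives \eqref{pi}. We write the equation as
\begin{align}\label{rot}
\lambda u_j-\partial_i\omega_{ij}+u_i\omega_{ij}+\partial_j\theta=f_j.
\end{align}
By antisymmetry, $\int\partial_i\omega_{ij}\partial_j\varphi=\int_\pO\gamma\cdot\nabla\varphi$. Testing \eqref{NSl} with $\nabla\varphi$ therefore gives
\begin{align}\label{hweak}
\int\nabla h\cdot\nabla\varphi=\int f\cdot\nabla\varphi+\int_\pO\gamma\cdot\nabla\varphi.
\end{align}
Taking $\varphi$ from Lemma \ref{lem known}(a) in \eqref{pi} and \eqref{hweak}, we get \eqref{h} by duality.

Next we test \eqref{rot} with $\varphi u+\nabla\varphi$, where $\varphi\ge0$ is smooth. The terms $\omega_{ij}u_j\partial_i\varphi$ and $u_i\omega_{ij}\partial_j\varphi$ cancel. Dropping $\int(|\omega|^2/2+\lambda|u|^2)\varphi$, we find
\begin{align}\label{theta}
\int\big(\nabla\theta\cdot\nabla\varphi+\varphi\,u\cdot\nabla\theta\big)\le\int f\cdot(\varphi u+\nabla\varphi)+\int_\pO\gamma\cdot(\varphi u+\nabla\varphi).
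\end{align}
Subtracting \eqref{hweak} gives \eqref{head} for smooth $\varphi$, and then for $\varphi\in H^1$ by density. Finally, \eqref{energy} follows by testing with $\psi u$, since $|u\cdot\partial_\nu u|\le NV^2$ on $\pO$ by \eqref{gamma}.
\end{proof}

For $x\in\overline\Omega$ and $r>0$, our scale invariant quantities are, up to lower order terms included for convenience,
\begin{gather*}
A(x,r)=\frac1{r^{n-2}}\int_{\Omega(x,r)}V^2,\qquad E(x,r)=\frac1{r^{n-4}}\int_{\Omega(x,r)}G^2,\\
P(x,r)=\frac1{r^{n-2}}\int_{\Omega(x,r)}|\Theta|,\qquad P_+(x,r)=\frac1{r^{n-2}}\int_{\Omega(x,r)}\Theta_+.
\end{gather*}
Since the solution is regular, the number
\begin{align*}
M=2+\sup_{x\in\overline\Omega,\ r>0}\big(A+P+E^{1/2}\big)(x,r)
\end{align*}
is finite. The bound on $\|u\|_{H^1}$ and \eqref{h} with $2q=2^*$ give
\begin{align}\label{global}
\|G\|_2+\|g\|_2+\|\Theta\|_1\le N,\qquad(A+P)(x,r)\le Nr^{2-n}.
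\end{align}

We fix a small $r_0=r_0(\Omega)\le1/6$. Averaging over an interior cone with vertex $x$ gives the usual pointwise estimate
\begin{align}\label{point}
V(x)\le N\rho\,g(x)+N\rho^{-1}A(x,\rho)^{1/2},\quad x\in\Omega,\ 0<\rho\le r_0.
\end{align}
The trace theorem in $W^{1,1}$ gives
\begin{align}\label{trace}
\int_{\Sigma(x,r)}|w|\le N\int_{\Omega(x,2r)}\big(|\nabla w|+|w|+r^{-1}|w|\big).
\end{align}

Test functions with $\partial_\nu\varphi=0$ will be built by reflection. For $x\in\overline\Omega$ with $d(x)<4r_0$, let $\bar x$ be the nearest boundary point, $x^*=2\bar x-x$, and let $O(x)=I-2\nu(\bar x)\otimes\nu(\bar x)$, an orthogonal matrix. For every $x_0\in\overline\Omega$,
\begin{align}\label{refl1}
d(x)\le|x^*-x_0|,\qquad|x-x_0|\le3|x^*-x_0|.
\end{align}
Given $\Phi\in C_0^\infty(B(x_0,r))$ with $r\le r_0$, define $\Phi^\sharp(x)=\Phi(x)+\Phi(x^*)$, the second term being zero when $d(x)\ge r_0$. Then $\Phi^\sharp$ is smooth in $\overline\Omega$, vanishes outside $B(x_0,3r)$, and has $\partial_\nu\Phi^\sharp=0$. Since $|\nabla x^*-O(x)|\le Nd(x)$,
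\begin{align}\label{refl2}
\big|\nabla^2[\Phi(x^*)]-O\,(\nabla^2\Phi)(x^*)\,O\big|\le N|(\nabla\Phi)(x^*)|+N|x^*-x_0|\,|(\nabla^2\Phi)(x^*)|.
\end{align}
By a cutoff for $B(x_0,r)$ we mean $\eta\in C_0^\infty(B(x_0,r))$ with $0\le\eta\le1$, $\eta=1$ in $B(x_0,r/2)$ and $|\nabla^k\eta|\le Nr^{-k}$, $k=1,2$.

\section{Boundedness of the scale invariant quantities}
In this section we prove that $M\le N$. Lemma \ref{lem local} collects estimates with explicit powers of $M$, and Lemma \ref{lem weight} controls $A+P$ by $\Theta_+$. We then estimate $\Theta_+$ in Lemma \ref{lem growth} under (H1) and in Lemma \ref{lem linear} under (H2).

\begin{lemma}\label{lem local}
We have $V^2\le NM^{1/2}g$ in $\Omega$. For $x\in\overline\Omega$, $r>0$ and $w\in H^1$,
\begin{gather}
r^{4-n}\int_{\Omega(x,r)}g^2\le NM^2,\qquad r^{4-n}\int_{\Omega(x,r)}(V^4+\Theta^2)\le NM^3,\label{l1}\\
r^{3-n}\int_{\Sigma(x,r)}V^2+r^{2-n}\int_{\Omega(x,r)}h^2\le NM^{3/2},\label{l2}\\
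E(x,r)\le NM^{3/2}\big(1+A(x,6r)^{1/2}\big),\label{l3}\\
\int Gw^2\le NM\|w\|_{H^1}^2,\qquad\int V^2w^2\le NM^{11/10}\|w\|_{H^1}^2.\label{Hardy}
\end{gather}
Under \textup{(H1)} we also have
\begin{align}\label{l4}
\int\big(|h|+V^m\big)^{4/m}\le NM^{3/2}.
\end{align}
\end{lemma}
\begin{proof}
We use Hedberg's argument \cite{He}. Let $\rho=(M^{1/2}/g(x))^{1/2}$. If $\rho\le r_0$, then \eqref{point} gives $V^2\le NM^{1/2}g$ at $x$. Otherwise $g(x)\le NM^{1/2}$, and the same bound follows from $V\le g$.

The average of $G$ over any ball of radius $\rho$ is at most $NM\rho^{-2}$. Hence $g\le\cM(G1_{B(x,2r)})+NMr^{-2}$ in $B(x,r)$. This gives the bounds for $g$ and $V$ in \eqref{l1}. For $\chi$ supported in $\Omega(x,r)$, Lemma \ref{lem known}(a) and \eqref{pi} yield
\begin{align*}
\Big|\int\pi\chi\Big|&\le N\|u\|^2_{L^4(\Omega(x,2r))}\|\chi\|_2+N\|\chi\|_1\int_{\Omega\setminus B(x,2r)}\frac{|u(y)|^2}{|y-x|^n}\,dy\\
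&\le NM^{3/2}r^{n/2-2}\|\chi\|_2,
\end{align*}
which completes \eqref{l1}. By H\"older's inequality,
\begin{align*}
r^{-n}\int_{\Omega(x,r)}V^{20/9}\le N(Mr^{-2})^{8/9}(M^3r^{-4})^{1/9}.
\end{align*}
Thus \eqref{Hardy} is Lemma \ref{lem known}(c) with $(W,q)=(G,2)$ and $(V^2,10/9)$.

The boundary term in \eqref{l2} is estimated by \eqref{trace} with $w=V^2$ and the Cauchy-Schwarz inequality. To treat $h$, let $\rho$ run over the numbers $2^{1-j}\operatorname{diam}\Omega$, $j\ge0$, and set
\begin{align*}
a_\rho(y)=\rho^{1-n}\int_{\Sigma(y,\rho)}V\le NM^{3/4}\rho^{-1}.
\end{align*}
By \eqref{h}, $|h|\le N+N\sum_\rho a_\rho$. The terms with $\rho>r$ add up to at most $NM^{3/4}/r$. For $\rho\le r$, Fubini's theorem gives
\begin{align*}
\int_{\Omega(x,r)}a_\rho^2\le N\rho\int_{\Sigma(x,2r)}V^2\le NM^{3/2}\rho\,r^{n-3}.
\end{align*}
Summing the $L^2$ norms proves \eqref{l2}.

For $2r\ge r_0$, \eqref{l3} follows from \eqref{global}. Otherwise we take $\psi=\eta^\sharp$ in \eqref{energy}, with $\eta$ a cutoff for $B(x,2r)$. By \eqref{l1}, the term containing $\Theta$ contributes at most $NM^{3/2}A(x,6r)^{1/2}$ to $E(x,r)$. By \eqref{l2}, the other terms contribute at most $NM^{3/2}$.

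It remains to prove \eqref{l4}. The pointwise bound and \eqref{global} give $\int V^4\le NM$. By \eqref{trace}, $a_\rho\le N\rho g+N\cM V$ for every $\rho>0$. Together with $a_\rho\le NM^{3/4}/\rho$, this implies
\begin{align*}
U:=\sup_{\rho>0}a_\rho\le NM^{3/8}g^{1/2}+N\cM V,\qquad\int U^4\le NM^{3/2}.
\end{align*}
Under (H1), \eqref{h} and Jensen's inequality give $|h|\le N+N\sum_\rho a_\rho^m$, where only the dyadic $\rho>d$ contribute. By H\"older's inequality for sums,
\begin{align*}
|h|^{4/m}\le N+N\sum_{\rho>d}(\rho/d)^{1/2}a_\rho^4.
\end{align*}
The finitely many terms with $\rho\ge r_0$ have integral at most $N$. Let $\rho<r_0$, $y\in\pO$ and $0<t<\rho<t'<2\rho$. Then $a_\rho(y-t\nu)\le Na_{3\rho}(y-t'\nu)\le NU(y-t'\nu)$. Integration in normal coordinates gives
\begin{align*}
\int_{\{d<\rho\}}(\rho/d)^{1/2}a_\rho^4\le N\int_{\{\rho<d<2\rho\}}U^4.
\end{align*}
The layers on the right are disjoint, so summation in $\rho$ proves \eqref{l4}.
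\end{proof}

For $x_0\in\overline\Omega$ and $\varepsilon\ge0$ we write $\varrho(x)=(|x-x_0|^2+\varepsilon^2)^{1/2}$ and
\begin{align*}
J(x_0,r,\varepsilon)=\int_{\Omega(x_0,r)}\big(\Theta_+\varrho^{2-n}+(V^2+|\Theta|)\varrho^{3-n}\big)\le J(x_0,r,0).
\end{align*}

\begin{lemma}\label{lem weight}
For $x_0\in\overline\Omega$ and $0<2\varepsilon\le r\le r_0$,
\begin{align}\label{weight}
(A+P)(x_0,\varepsilon)+\int_{\Omega(x_0,r/2)}|\Theta|\varrho^{2-n}\le NJ(x_0,3r,\varepsilon)+N(A+P)(x_0,3r).
\end{align}
\end{lemma}
\begin{proof}
Let $\Phi_0=-\varrho^{4-n}/(n-4)$ and $y=x-x_0$, so that
\begin{align*}
\nabla^2\Phi_0=\varrho^{2-n}\big(I-(n-2)\varrho^{-2}y\otimes y\big).
\end{align*}
For any vector $v$ with $|v|=|u|$, the relation $\pi=\Theta-|u|^2/2$ gives
\begin{align}
&\pi\Delta\Phi_0+v\otimes v:\nabla^2\Phi_0\notag\\
&\quad=\varrho^{2-n}\Big[\Big(2+(n-2)\frac{\varepsilon^2}{\varrho^2}\Big)\Theta-\frac{n-2}2\,\frac{\varepsilon^2|u|^2}{\varrho^2}-(n-2)\frac{(v\cdot y)^2}{\varrho^2}\Big]\notag\\
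&\quad\le\varrho^{2-n}\big(n\Theta_+-2\Theta_--\varepsilon^2\varrho^{-2}|u|^2\big).\label{sign}
\end{align}
We take $\varphi=(\eta\Phi_0)^\sharp$ in \eqref{pi}, with $\eta$ a cutoff for $B(x_0,r)$. For the unreflected part we use \eqref{sign} with $v=u$. For the reflected part we use it with $v=Ou$ and with $\Phi_0$, $y$, $\varrho$ evaluated at $x^*$. There we discard the negative terms and note that $\varrho(x)\le3\varrho(x^*)$ by \eqref{refl1}.

The terms in which $\eta$ is differentiated are bounded by $Nr^{2-n}(V^2+|\Theta|)$. The error from \eqref{refl2} is bounded by $N\varrho^{3-n}(V^2+|\Theta|)$. Both vanish outside $B(x_0,3r)$. Consequently
\begin{align*}
\int_{\Omega(x_0,r/2)}\big(\Theta_-\varrho^{2-n}+\varepsilon^2\varrho^{-n}|u|^2\big)
\end{align*}
is bounded by the right-hand side of \eqref{weight}. The lemma follows, because $\varrho\le2\varepsilon$ in $B(x_0,\varepsilon)$ and $\varepsilon^2\le NA(x_0,3r)$.
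\end{proof}

The next two lemmas have the same conclusion: there are $\beta,\sigma\in(0,1)$ and $c>0$, depending only on $n$, such that
\begin{align}\label{key}
P_+(x,r)\le N\min\big\{M^{1-\beta},\,M^cr^\sigma\big\},\quad x\in\overline\Omega,\ 0<r\le1.
\end{align}

\begin{lemma}\label{lem growth}
The estimate \eqref{key} holds under \textup{(H1)}.
\end{lemma}
\begin{proof}
Put
\begin{align*}
s=\frac2m=\max\Big\{2,\frac{n-2}2\Big\},\qquad q_0=\frac{sn}{n-2},\qquad H=|h|+V^m.
\end{align*}
Then $q_0\ge n/2$ and $q_0\ge s+1$. Let $\Lambda\ge0$, and let $\zeta$ be smooth with $0\le\zeta\le1$. We define
\begin{gather*}
z=(\Theta-\Lambda)_+,\qquad Z=\zeta z,\qquad w=Z^{s/2},\qquad e=z|\nabla\zeta|,\\
X=\|w\|_{H^1},\qquad\Omega'=\Omega\cap\operatorname{supp}\zeta,\qquad\delta=\|g\|_{L^2(\Omega')}\le N.
\end{gather*}
We first show that
\begin{align}\label{Cacc}
\|Z\|_{q_0}^s\le NX^2\le NM^{s-1/2}\delta+N\big(1+M^{3/2}\|\nabla\zeta\|_\infty^2\big)\int z^s.
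\end{align}
The first inequality is Sobolev's. For the second we take $\varphi=\zeta^sz^{s-1}=\zeta Z^{s-1}$ in \eqref{head}. Direct computation gives
\begin{gather*}
\nabla\Theta\cdot\nabla\varphi\ge\tfrac12Z^{s-2}|\nabla Z|^2-NZ^{s-2}e^2,\qquad|\nabla\varphi|\le N\zeta Z^{s-2}(|\nabla Z|+e),\\
\int\varphi\,u\cdot\nabla\Theta=-\int Z^{s-1}z\,u\cdot\nabla\zeta.
\end{gather*}
By (H1) and the trace theorem for $V^{1+m}\varphi$, the right-hand side of \eqref{head} is at most $N\int(V^mG\varphi+VH|\nabla\varphi|)$. Young's inequality now gives $\int|\nabla w|^2\le N(I_1+I_2+I_3)$, where
\begin{gather*}
I_1=\int_{\Omega'}V^mGZ^{s-1},\qquad I_2=\int_{\Omega'}V^2H^2Z^{s-2},\\
I_3=\int\big(Z^{s-2}e^2+VZ^{s-1}e\big).
\end{gather*}
We apply H\"older's inequality, the bounds $G\le g$ and $V^2\le NM^{1/2}g$, and \eqref{Hardy}--\eqref{l4}. Here it suffices to use \eqref{Hardy} with $M^{3/2}$ in place of $M^{11/10}$. Since $ms=2$, for every $\mu>0$ we obtain
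\begin{align*}
I_1&\le\Big(\int Gw^2\Big)^{1-\frac1s}\Big(\int_{\Omega'}GV^2\Big)^{\frac1s}\le N(MX^2)^{1-\frac1s}(M^{1/2}\delta)^{\frac1s}\\
&\le\mu X^2+N(\mu)M^{s-1/2}\delta,\\
I_2&\le\Big(\int V^2w^2\Big)^{1-\frac2s}\Big(\int_{\Omega'}V^2H^s\Big)^{\frac2s}\le N(M^{3/2}X^2)^{1-\frac2s}(M^{5/4}\delta)^{\frac2s}\\
&\le\mu X^2+N(\mu)M^{(3s-1)/4}\delta,\\
I_3&\le\|\nabla\zeta\|_\infty^2\int z^s+\|\nabla\zeta\|_\infty\int Vwz^{s/2}\le\mu X^2+N(\mu)M^{3/2}\|\nabla\zeta\|_\infty^2\int z^s.
\end{align*}
As $(3s-1)/4\le s-1/2$ and $\int w^2\le\int z^s$, a small choice of $\mu$ proves \eqref{Cacc}.

We use \eqref{Cacc} twice. First let $\zeta=1$ and $\Lambda=0$. We interpolate $L^s$ between $L^1$ and $L^{q_0}$ and use \eqref{global} to absorb the last term. This gives
\begin{align}\label{sub}
\|\Theta_+\|_{q_0}\le NM^{1-1/(2s)}.
\end{align}
Since $P_+(x,r)\le N\|\Theta_+\|_{n/2}$, the first bound in \eqref{key} holds with $\beta=1/(2s)$.

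Next, for $r\le1$, let $\Lambda=1/r$ and let $\zeta$ be a cutoff for $B(x,2r^{1/4})$. By \eqref{l1} and \eqref{sub},
\begin{align*}
\delta\le NMr^{1/8},\qquad\int z^s\le\Lambda^{s-q_0}\int\Theta_+^{q_0}\le NM^{q_0}r.
\end{align*}
Since $\|\nabla\zeta\|^2_\infty\le Nr^{-1/2}$, \eqref{Cacc} yields $\|Z\|_{q_0}\le NM^cr^{1/(8s)}$ for some $c=c(n)$. In $\Omega(x,r)$ we have $\Theta_+\le r^{-1}+Z$. Hence $P_+(x,r)\le Nr+N\|Z\|_{n/2}$, and \eqref{key} follows with $\sigma=1/(8s)$.
\end{proof}

When $n\ge7$, linear friction grows too fast for (H1). The global estimate of $\theta_+$ under (H2) is also no longer scale invariant. We make up for this by separating the nearby sources of head pressure from the distant ones.

\begin{lemma}\label{lem linear}
The estimate \eqref{key} holds under \textup{(H2)}.
\end{lemma}
\begin{proof}
Let $a=(n-6)/2>0$.

\emph{Step 1: a global estimate.} The field $\xi=-Bu$ equals $\gamma$ on $\pO$, so it is tangential there. By antisymmetry,
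\begin{align*}
\int_\pO\gamma\cdot\nabla\varphi=\int\partial_i(\nu_i\xi_j-\nu_j\xi_i)\,\partial_j\varphi.
\end{align*}
Let $F_j=f_j+\partial_i(\nu_i\xi_j-\nu_j\xi_i)$, so that $|F|\le NG$. Then \eqref{hweak} gives $\|h\|_{H^1}\le N$. Since $\gamma\cdot u\le0$, \eqref{theta} gives
\begin{align}\label{theta2}
\int\big(\nabla\theta\cdot\nabla\varphi+\varphi\,u\cdot\nabla\theta\big)\le\int\big(F\cdot\nabla\varphi+\varphi f\cdot u\big),\quad0\le\varphi\in H^1.
\end{align}
Taking $\varphi=\theta_+$ and using $\|\theta\|_1\le N$, we get $\|\theta_+\|_{H^1}\le N$. Therefore
\begin{align}\label{crude}
\|\theta_+\|_{2^*}+\|\Theta_+\|_{2^*}\le N,\qquad P_+(x,r)\le Nr^{-a}.
\end{align}

\emph{Step 2: the size of the nearby sources.} Let $M_1$ be the supremum of $\rho^a(A+P)(x,\rho)$ over $x\in\overline\Omega$ and $\rho\le1$. For $2\varepsilon\le r\le r_0$, a dyadic decomposition and \eqref{crude} give $J(x,3r,\varepsilon)\le N\varepsilon^{-a}(1+rM_1)$. By Lemma \ref{lem weight} and \eqref{global},
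\begin{align*}
M_1\le NrM_1+Nr^{2-n}.
\end{align*}
Choosing $r$ small shows that $M_1\le N$. Now \eqref{l3} implies, for $L\le r_0$,
\begin{align}\label{source}
\|G\|_{L^2(\Omega(x,2L))}\le NM^{3/4}L^{\frac{n-4}2-\frac a4}\le N(L/L_0)^\ell,
\end{align}
where $\ell=(3n-10)/8$ and $L_0=r_0M^{-3/(4\ell)}$.

\emph{Step 3: the distant sources.} Fix $x\in\overline\Omega$ and $L\le L_0$. Let $Y$ be the space of functions in $H^1(\Omega)$ that vanish outside $B(x,2L)$. As $r_0$ is small, $\|\varphi\|_{H^1}\le N\|\nabla\varphi\|_2$ on $Y$. The drift term is skew, so the Lax-Milgram theorem provides $z\in Y$ with
\begin{align*}
\int\big(\nabla z\cdot\nabla\varphi+\varphi\,u\cdot\nabla z\big)=\int\big(F\cdot\nabla\varphi+\varphi f\cdot u\big),\quad\varphi\in Y.
\end{align*}
By \eqref{source}, $\|z\|_{2^*}\le N(L/L_0)^\ell$. The function $z$ is bounded, because $F$ and $f\cdot u$ are. Let $w=(\theta-z)_+$, so that $\|w\|_{2^*}\le N$.

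We subtract the equation for $z$ from \eqref{theta2} and take $\varphi=\zeta^2w^{k-1}$, with $k\ge2$ and $\zeta\in C_0^\infty(B(x,2L))$. For $v=w^{k/2}$ this gives
\begin{align*}
\|\zeta v\|_{H^1}^2\le N\|v\nabla\zeta\|_2^2+N\|V\zeta v\|_2\|v\nabla\zeta\|_2,
\end{align*}
with $N$ independent of $k$. By \eqref{Hardy}, $\|\zeta v\|_{2^*}\le NR\|v\nabla\zeta\|_2$, where $R=M^{11/20}$. We run Moser's iteration with $k_j=2^*(n/(n-2))^j$, $j\ge0$. Since $\sum_j2/k_j=(n-2)/2$, the result is
\begin{align*}
\sup_{\Omega(x,L)}w\le N(R/L)^{(n-2)/2}.
\end{align*}
From $\Theta_+\le|z|+w+|h|$ and \eqref{l2} we conclude that, for $r\le L$,
\begin{align}\label{split}
P_+(x,r)\le Nr^{-a}(L/L_0)^\ell+Nr^2(R/L)^{(n-2)/2}+NM^{3/4}r.
\end{align}

\emph{Step 4: the choice of $L$.} Let $r_*=L_0/R$. For $r=tr_*$ with $t\le1$, take $L=t^{3/5}L_0\ge r$. The first two terms in \eqref{split} become
\begin{align*}
Nr_*^{-a}\big(t^{3\ell/5-a}+t^{2-3(n-2)/10}\big)\le Nr_*^{-a}t^{1/20}.
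\end{align*}
Indeed, the two exponents are $13/40$ and $1/2$ for $n=7$, and $1/20$ and $1/5$ for $n=8$. For $r\ge r_*$ we use \eqref{crude}. Altogether,
\begin{align*}
P_+(x,r)\le Nr_*^{-a}\min\big\{1,(r/r_*)^{1/20}\big\}+NM^{3/4}r.
\end{align*}
Finally, $r_*^{-a}$ is a constant times $M^{\frac12(\frac{11}{20}+\frac6{11})}$ if $n=7$, and a constant times $M^{\frac{11}{20}+\frac37}=M^{137/140}$ if $n=8$. Both powers are less than one, so \eqref{key} holds.
\end{proof}

\begin{lemma}\label{lem M}
We have $M\le N$. Moreover, for $x\in\overline\Omega$ and $r\le3r_0$,
\begin{align}\label{after}
J(x,r,0)\le Nr^\sigma,\qquad\int_0^{r_0/2}P(x,\rho)\,\frac{d\rho}\rho\le N.
\end{align}
\end{lemma}
\begin{proof}
We may assume that $\beta\le1/(n-2)$. Summing over $\rho=2^{-j}$, $j\ge0$, and using \eqref{key} and \eqref{global}, we find
\begin{align*}
J(x,3r_0,0)&\le N\sum_\rho\min\{M^{1-\beta},M^c\rho^\sigma\}+N\sum_\rho\rho\min\{M,\rho^{2-n}\}\\
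&\le NM^{1-\beta}\log M+NM^{1-\frac1{n-2}}.
\end{align*}
Lemma \ref{lem weight} with $r=r_0$, together with \eqref{global} for large radii, gives $A+P\le NM^{1-\beta}\log M$ on all balls. By \eqref{l3}, $E\le NM^{2-\beta/2}\log M$. Hence $M\le NM^{1-\beta/4}\log M$, and so $M\le N$.

The same dyadic sum, restricted to $\rho\le2r$, now gives the first bound in \eqref{after}. Letting $\varepsilon\to0$ in \eqref{weight} gives $\int_{\Omega(x,r_0/2)}|\Theta(y)||y-x|^{2-n}dy\le N$. The second bound follows by Fubini's theorem.
\end{proof}

\section{Regularity up to the boundary}
This section completes the proof of Theorem \ref{Thm3}. By Lemma \ref{lem M}, powers of $M$ may now be absorbed into $N$. We first improve the boundedness of $A$ to smallness at small scales, uniformly in $\overline\Omega$.

\begin{lemma}\label{lem small}
For every $\mu>0$ there is $r_\mu\in(0,r_0]$, depending only on $\mu$, $n$, $\Omega$ and $K$, such that $A(x,\rho)\le\mu^2$ for all $x\in\overline\Omega$ and $\rho\le r_\mu$.
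\end{lemma}
\begin{proof}
Let $x_0\in\overline\Omega$, $r\le r_0$, $\vartheta\le1/2$ and $\varepsilon=\vartheta r$. We take $\psi=(\eta\varrho^{2-n})^\sharp$ in \eqref{energy}, with $\eta$ a cutoff for $B(x_0,r)$. We have
\begin{align*}
-\Delta\varrho^{2-n}=n(n-2)\varepsilon^2\varrho^{-n-2}>0.
\end{align*}
By \eqref{refl2}, it follows that in $\Omega(x_0,3r)$
\begin{align*}
-\Delta\psi\ge N^{-1}\varepsilon^{-n}1_{B(x_0,\varepsilon)}-Nr^{-n}-N\varepsilon^{1-n},\qquad\psi+\varepsilon|\nabla\psi|\le N\varepsilon^{2-n}.
\end{align*}
By H\"older's inequality and \eqref{l1}, with all integrals over $\Omega(x_0,3r)$,
\begin{align*}
\int|\Theta|V\le\Big(\int|\Theta|\Big)^{\frac12}\Big(\int\Theta^2\Big)^{\frac14}\Big(\int V^4\Big)^{\frac14}\le Nr^{n-3}P(x_0,3r)^{1/2}.
\end{align*}
We multiply \eqref{energy} by $\varepsilon^2$ and use \eqref{l2} for $h$ and for the boundary integral. Since also $P(x_0,\vartheta r)\le N\vartheta^{2-n}P(x_0,3r)$, we arrive at
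\begin{align*}
(A+P)(x_0,\vartheta r)\le N\vartheta^2+N\vartheta^{2-n}\big(r+P(x_0,3r)^{1/2}\big).
\end{align*}
Now we apply Lemma \ref{lem weight} with radius $\vartheta r/3$, and use \eqref{after}. For all $\rho\le\vartheta r/6$ this gives
\begin{align}\label{small}
A(x_0,\rho)\le N\vartheta^2+N\vartheta^{2-n}\big(r^\sigma+P(x_0,3r)^{1/2}\big).
\end{align}
If $0<r_1<r_2\le r_0/6$, then by \eqref{after} there is $r\in(r_1,r_2)$, depending on $x_0$, with $P(x_0,3r)\le N/\log(r_2/r_1)$. We choose first $\vartheta$, then $r_2$, and then $r_1$, independently of $x_0$, so that the right-hand side of \eqref{small} is at most $\mu^2$ for this $r$. The lemma holds with $r_\mu=\vartheta r_1/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
We may assume that $q>n$. By \eqref{h}, $|h|\le N\|V\|_\infty(1+|\log d|)$. Therefore
\begin{align*}
\|p\|_q\le NL,\qquad\text{where }L=\|V\|_{2q}^2+\|V\|_\infty.
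\end{align*}
For $X\in H^1$ tangent to $\pO$, \eqref{NSl} and \eqref{gamma} give
\begin{align*}
\int\nabla u:\nabla X=\int\big((u\otimes u+pI):\nabla X+(f-\lambda u)\cdot X\big)+\int_\pO(\gamma-Su)\cdot X.
\end{align*}
We take $X=\varphi e$. Here either $e=e_k-\nu_k\nu$ and $\varphi\in H^1$, with $e_k$ a coordinate vector, or $e=\nu$ and $\varphi\in H_0^1$. Note that
\begin{align*}
\nabla u:\nabla(\varphi e)=\nabla(u\cdot e)\cdot\nabla\varphi-u_j\,\partial_ie_j\,\partial_i\varphi+\varphi\,\partial_iu_j\,\partial_ie_j,
\end{align*}
where $e_j$ now denotes the components of $e$. After integrating the last term by parts, we get $|\int\nabla(u\cdot e)\cdot\nabla\varphi|\le NL\|\varphi\|_{W^{1,q'}}$. Since $u_k=u\cdot(e_k-\nu_k\nu)+\nu_k\,u\cdot\nu$, Lemma \ref{lem known}(b) shows that $\|G\|_q\le NL$.

On the other hand, we use Lemma \ref{lem small} in \eqref{point} with $\rho=\min\{r_\mu,(\mu/g(x))^{1/2}\}$. This gives $V^2\le N\mu g+N\mu^2r_\mu^{-2}$. By interpolation and \eqref{global}, we also have $\|V\|_\infty\le\mu\|G\|_q+N(\mu)$. The maximal theorem now yields
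\begin{align*}
L\le N\mu\|G\|_q+N(\mu)\le N\mu L+N(\mu).
\end{align*}
For small $\mu$ we conclude that $L\le N$, and the theorem is proved.
\end{proof}

\section{Existence of regular solutions}
We derive Theorems \ref{Thm1} and \ref{Thm2} from Theorem \ref{Thm3} and the Leray-Schauder theorem. The homotopy is written in terms of the wall vorticity, so that it preserves (H1) and (H2). In this section, constants may depend on $b$ and $\|f\|_\infty$.

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}\textup{(i)}]
In the case of Theorem \ref{Thm1}, let $b=(\alpha-2S)\xi_\tg$. This law is admissible, and by \eqref{gamma} it gives \eqref{Navier}. For $n=5,6$ it satisfies the growth condition of Theorem \ref{Thm2}. For $n=7,8$ it is linear, and $b\cdot\xi\ge0$ on $\pO$.

Let $Y$ be the Banach space of divergence free fields in $C^1(\overline\Omega)$ tangent to $\pO$. For $v\in Y$, let $Tv$ be the solution from Lemma \ref{lem known}(d) with
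\begin{align*}
F=v+f-v\cdot\nabla v,\qquad F_1=-b(\cdot,v).
\end{align*}
Then $Tv\in W^{2,q}$ for all $q<\infty$, and $T:Y\to Y$ is continuous and compact. Suppose that $u=tTu$ with $0<t\le1$, that is,
\begin{align*}
(1-t)u+t\,u\cdot\nabla u-\Delta u+\nabla p=tf,\qquad\gamma(u)=-t\,b(x,u).
\end{align*}
Testing with $u$ gives
\begin{align}\label{en}
(1-t)\int\Big(|u|^2+\frac12|\omega|^2\Big)+tQ(u)=t\int f\cdot u.
\end{align}
By \eqref{Gaffney}, the first integral is at least $N^{-1}\|u\|_{H^1}^2$. Together with \eqref{coer}, this bounds $\|u\|_{H^1}$ independently of $t$.

The field $\tilde u=tu$ solves \eqref{NSl} with $\lambda=1-t$ and force $t^2f$, and $\gamma(\tilde u)=-t^2b(x,u)$. Under the growth condition,
\begin{align*}
|\gamma(\tilde u)|\le Kt^2(1+|u|)^m\le K(1+|\tilde u|)^m,
\end{align*}
so (H1) holds. In the remaining case $\gamma(\tilde u)=-t\,b(x,\tilde u)$, so (H2) holds. Theorem \ref{Thm3} gives $\|tu\|_\infty\le N$. Now Lemma \ref{lem known}(d) and interpolation yield, for $q>n$,
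\begin{align*}
\|u\|_{W^{2,q}}+\|\nabla p\|_q\le N+N\|u\|_{W^{1,q}}\le N+\tfrac12\|u\|_{W^{2,q}}.
\end{align*}
Thus all such $u$ lie in a bounded subset of $Y$, and $T$ has a fixed point. It is the required regular solution. Every regular solution is a fixed point of $T$, so it obeys the last estimate. If $f\in C^\infty(\overline\Omega)$, the higher order estimates for the linear slip problem \cite{ADN,SoSc} give $(u,p)\in C^\infty(\overline\Omega)$ by the usual bootstrap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}\textup{(ii)}]
For $j\ge1$ let
\begin{align*}
b_j(x,\xi)=b(x,\xi)+\tau_0\,\xi_\tg\big(|\xi_\tg|^2+j^{-2}\big)^{-1/2}.
\end{align*}
These laws are admissible with the same $K_0$, and $|b_j|\le(K+\tau_0)(1+|\xi|)^m$. Let $(u_j,p_j)$ be the regular solutions from part (i), with $\int p_j=0$. By \eqref{en} with $t=1$, the $u_j$ are bounded in $H^1$. Condition (H1) involves no derivative of the wall law. Hence Theorem \ref{Thm3} bounds $(u_j,p_j)$ in $W^{1,q}\times L^q$ for every $q<\infty$, uniformly in $j$.

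Along a subsequence, $(u_j,p_j)\to(u,p)$ weakly in all these spaces, $u_j\to u$ uniformly in $\overline\Omega$, and the fields $\tau_j=\tau_0u_j(|u_j|^2+j^{-2})^{-1/2}$ converge weak-$*$ in $L^\infty(\pO)$ to a tangential field $\tau$. The identity \eqref{weak} passes to the limit, and $|\tau|\le\tau_0$. Finally, $0\le\tau_0|u_j|-\tau_j\cdot u_j\le\tau_0/j$, so $\tau\cdot u=\tau_0|u|$. This proves \eqref{Tresca}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727; 17 (1964), 35--92.

\bibitem{BGLWX} J. Bang, C. Gui, H. Liu, Y. Wang, and C. Xie, Rigidity of steady solutions to the Navier-Stokes equations in high dimensions and its applications, arXiv:2306.05184.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

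\bibitem{CWWYY} Y. Chen, W. Wang, X. Wang, G. Yang, and J. Yu, Critical Morrey rigidity and removable singularities for five-dimensional stationary Navier-Stokes flows, arXiv:2608.29664.

\bibitem{CF} F. Chiarenza and M. Frasca, A remark on a paper by C. Fefferman, \emph{Proc. Amer. Math. Soc.} 108 (1990), 407--409.

\bibitem{Cui} X. Cui, Local $\varepsilon$-regularity criteria for the five dimensional stationary Navier-Stokes equations, \emph{Discrete Contin. Dyn. Syst.} 43 (2023); arXiv:2110.12600.

\bibitem{DG} H. Dong and X. Gu, Boundary partial regularity for the high dimensional Navier-Stokes equations, \emph{J. Funct. Anal.} 267 (2014), 2606--2637.

\bibitem{DS} H. Dong and R. M. Strain, On partial regularity of steady-state solutions to the 6D Navier-Stokes equations, \emph{Indiana Univ. Math. J.} 61 (2012), 2211--2229.

\bibitem{FS} R. Farwig and H. Sohr, Existence, uniqueness and regularity of stationary solutions to inhomogeneous Navier-Stokes equations in $\bR^n$, \emph{Czechoslovak Math. J.} 59 (2009), 61--79.

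\bibitem{Fe} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.

\bibitem{FR1} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, On the regularity of the stationary Navier-Stokes equations, \emph{Ann. Scuola Norm. Sup. Pisa} 21 (1994), 63--95.

\bibitem{FR2} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, Regularity for the stationary Navier-Stokes equations in bounded domains, \emph{Arch. Rational Mech. Anal.} 128 (1994), 361--380.

\bibitem{FR3} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, Existence of regular solutions to the stationary Navier-Stokes equations, \emph{Math. Ann.} 302 (1995), 699--717.

\bibitem{FR4} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, Regular solutions to the steady Navier-Stokes equations, in \emph{Navier-Stokes Equations and Related Nonlinear Problems}, Plenum, New York, 1995, 131--139.

\bibitem{FR5} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, Existence of regular solutions to the steady Navier-Stokes equations in bounded six-dimensional domains, \emph{Ann. Scuola Norm. Sup. Pisa} 23 (1996), 701--719.

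\bibitem{Fu} H. Fujita, A mathematical analysis of motions of viscous incompressible fluid under leak or slip boundary conditions, \emph{RIMS K\^oky\^uroku} 888 (1994), 199--216.

\bibitem{Ge} C. Gerhardt, Stationary solutions to the Navier-Stokes equations in dimension four, \emph{Math. Z.} 165 (1979), 193--197.

\bibitem{GJ} M. Gr\"uter and J. Jost, Allard type regularity results for varifolds with free boundaries, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1986), 129--169.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{K} K. Kang, On regularity of stationary Stokes and Navier-Stokes equations near boundary, \emph{J. Math. Fluid Mech.} 6 (2004), 78--101.

\bibitem{Kr} Yu. P. Krasovskii, Isolation of singularities of the Green's function, \emph{Math. USSR-Izv.} 1 (1967), 935--966.

\bibitem{LY} Y. Y. Li and Z. Yang, Regular solutions of the stationary Navier-Stokes equations on high dimensional Euclidean space, \emph{Comm. Math. Phys.} 394 (2022), 711--734.

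\bibitem{LLP} J.-G. Liu, J. Liu, and R. L. Pego, Stability and convergence of efficient Navier-Stokes solvers via a commutator estimate, \emph{Comm. Pure Appl. Math.} 60 (2007), 1443--1487.

\bibitem{ShSh} Y. Shibata and R. Shimada, On a generalized resolvent estimate for the Stokes system with Robin boundary condition, \emph{J. Math. Soc. Japan} 59 (2007), 469--519.

\bibitem{Si} C. G. Simader, \emph{On Dirichlet's Boundary Value Problem}, Lecture Notes in Math. 268, Springer, Berlin, 1972.

\bibitem{SiSo} C. G. Simader and H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in \emph{Mathematical Problems Relating to the Navier-Stokes Equation}, World Scientific, 1992, 1--35.

\bibitem{SoSc} V. A. Solonnikov and V. E. \v{S}\v{c}adilov, On a boundary value problem for a stationary system of Navier-Stokes equations, \emph{Trudy Mat. Inst. Steklov.} 125 (1973), 196--210.

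\bibitem{St1} M. Struwe, On partial regularity results for the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 437--458.

\bibitem{St2} M. Struwe, Regular solutions of the stationary Navier-Stokes equations on $\bR^5$, \emph{Math. Ann.} 302 (1995), 719--741.

\bibitem{WY} W. Wang and G. Yang, Regular solutions of the stationary Navier-Stokes equations in arbitrarily high dimensions, arXiv:2609.24206.

\end{thebibliography}

\end{document}
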